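# A short self-contained proof of the mean width estimate for random convex sets between polytopes and zonotopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez and Prochno determined the order of the expected mean width of a family of random convex sets generated by an isotropic log-concave sample. We prove their theorem from the definition of log-concavity and Gaussian concentration, by applying one elementary tail lemma three times. We do not assume Paouris' inequality, but obtain it as a by-product.

## 1. Introduction

A random vector $X$ in $\mathbb R^n$ is *log-concave* if its law $\mu$ satisfies
$$\mu((1-\lambda)A+\lambda A')\ge\mu(A)^{1-\lambda}\mu(A')^\lambda$$
for all compact $A,A'$ and $0<\lambda<1$. It is *isotropic* if $\mathbb EX=0$ and $\mathbb E\langle X,y\rangle^2=|y|^2$ for all $y$, where $|\cdot|$ is the Euclidean norm. We write $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. The symbols $\lesssim$, $\gtrsim$ and $\approx$ hide only absolute constants.

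Let $X_1,\dots,X_N$ be independent copies of $X$. For an integer $1\le\ell\le N$ and $1\le q<\infty$, define the random convex set $K=K_{N,\ell,q}$ by its support function
$$h_K(\theta)=\max_{J\subset\{1,\dots,N\},\ \#J=\ell}\Big(\frac1\ell\sum_{i\in J}|\langle X_i,\theta\rangle|^q\Big)^{1/q}.$$
This is the $q$-mean of the $\ell$ largest numbers $|\langle X_i,\theta\rangle|$. For $\ell=1$, the set $K$ is the polytope $\operatorname{conv}\{\pm X_i\}$. For $\ell=N$ and $q=1$, it is a zonotope. Its mean width is $w(K)=\int_{S^{n-1}}h_K\,d\sigma$, where $\sigma$ is the uniform probability measure on the sphere.

**Theorem 1.** *Let $X$ be isotropic and log-concave, let $N\ge2$, and put*
$$s=\min\{q+\log(N/\ell),\ \log N\}.$$
*If $s\le\sqrt n$, and in particular if $N\le e^{\sqrt n}$, then*
$$\mathbb E\,w(K_{N,\ell,q})\approx\sqrt s\approx\min\Big\{\max\big\{\sqrt q,\sqrt{\log(N/\ell)}\big\},\sqrt{\log N}\Big\}.$$

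For $n\le N\le e^{\sqrt n}$, this is the main theorem of Alonso-Gutiérrez and Prochno [3, Theorem 1.1]. The condition $N\ge2$ is implicit there, since the right side vanishes at $N=1$.

### Previous work

The only earlier proof I know is the one in [3]. It relies on:

- the Orlicz-norm formula for sums of order statistics, and a comparison theorem for Gaussian order statistics, due to Gordon, Litvak, Schütt and Werner [7];
- the comparison of floating bodies with centroid bodies, due to Paouris and Werner [11];
- Paouris' deviation inequality for $|X|$ and his estimate for the mean width of centroid bodies [10];
- the polytope case $\ell=1$, due to Dafnis, Giannopoulos and Tsolomitis [5, 6] and completed in [2] using Klartag's central limit theorem.

The shortest earlier proof of Paouris' inequality that I know is by Adamczak, Latała, Litvak, Oleszkiewicz, Pajor and Tomczak-Jaegermann [1]. It uses symmetrization, a norm built from the density of a multidimensional marginal, Gordon's min–max theorem and Gaussian concentration. Lee and Vempala [8] extend the inequality to Lipschitz functions by stochastic localization. A recent preprint of Zhang [13] extends its moment form to all norms by entropy interpolation.

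### What is new

The contribution is the proof, which uses none of the results above. It also removes the assumption $N\ge n$, and it allows arbitrarily large $N$ provided $s\le\sqrt n$.

The main new step is to apply the argument behind Borell's lemma [4] to the concave function
$$x\mapsto\langle x,y\rangle-t|x|,$$
where $y$ is a Gaussian direction. This gives inequality (5) below in a few lines. It replaces the symmetrization, the marginal densities and the min–max theorem in [1]. The order statistics need only the second moment of a binomial variable.

Two further ideas are borrowed. Comparing a random convex set with a centroid body goes back to [5]. The use of concentration in (4) follows [9, 10, 1].

Sections 2–4 contain the whole proof. Section 5 derives Paouris' inequality and the theorem of [3] on cone measures.

## 2. A tail lemma

The following variant of Borell's lemma allows the threshold to be a convex function of $X$. It is the only place where log-concavity is used.

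**Lemma 2.** *Let $X$ be log-concave and $\xi=\langle X,y\rangle$. Let $B=\beta(X)$, where $\beta:\mathbb R^n\to[0,\infty)$ is convex. If $\mathbb P(|\xi|>B)\le e^{-\tau}$ for some $\tau\ge1/2$, then for every $p\ge1$,*
$$\|\xi\|_p\le\|B\|_p+\frac{20p}{\tau}\big(\mathbb E|\xi|+\mathbb EB\big).$$

*Proof.* Put $a=5(\mathbb E|\xi|+\mathbb EB)$. We may assume $0<a<\infty$. The function $f(x)=\langle x,y\rangle-\beta(x)$ is concave, so
$$(1-\lambda)\{f>u\}+\lambda\{f>v\}\subset\{f>(1-\lambda)u+\lambda v\}.$$
Approximating the sets on the left by compact subsets shows that $T(u)=\mathbb P(\xi-B>u)$ is a log-concave function on $\mathbb R$.

By assumption $T(0)\le e^{-\tau}$. By Markov's inequality $T(-a)\ge4/5\ge e^{-\tau/2}$. For $u>0$, log-concavity gives $T(-a)^u\,T(ua)\le T(0)^{1+u}$, and hence
$$T(ua)\le e^{-\tau u/2}.$$
Integrating this tail gives
$$\|(\xi-B)_+\|_p\le\frac{2a}{\tau}\,\Gamma(p+1)^{1/p}\le\frac{2ap}\tau.$$
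The same bound holds with $-\xi$ in place of $\xi$. To finish, use $|\xi|\le B+(\xi-B)_++(-\xi-B)_+$. ∎

Define
$$F_p(y)=\|\langle X,y\rangle\|_p,$$
the support function of the $L_p$-centroid body of $X$. By Markov's inequality, Lemma 2 applies with $B=e\,\mathbb E|\xi|$ and $\tau=1$. It gives the familiar estimate
$$F_p(y)\le80p\,F_1(y).\tag{1}$$

From now on $X$ is also isotropic. Then $F_1(y)\le F_2(y)=|y|$, so (1) gives
$$\frac{|y|}{160}\le F_1(y)\le F_p(y)\le80p\,|y|\qquad(p\ge1).\tag{2}$$

## 3. A fixed direction

**Proposition 3.** *Let $N\ge2$, define $s$ as in Theorem 1, and put $p=\max\{s,1\}$. Then, with no restriction on the size of $s$,*
$$\mathbb E\,h_K(\theta)\approx F_p(\theta)\qquad\text{for every }\theta\in S^{n-1}.$$

*Proof.* Write $\xi=\langle X,\theta\rangle$, $\xi_i=\langle X_i,\theta\rangle$ and $H=h_K(\theta)$.

*Upper bound.* Let $M=(\frac1N\sum_i|\xi_i|^p)^{1/p}$. If $s=\log N$, then
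$$H\le\max_i|\xi_i|\le N^{1/p}M\le eM.$$
Otherwise $p=q+\log(N/\ell)\ge q$, and comparing the $q$-mean with the $p$-mean gives
$$H\le(N/\ell)^{1/p}M\le eM.$$
In both cases $\mathbb EH\le e\|\xi\|_p$ by Jensen's inequality.

*Lower bound.* Since $H\ge\frac1N\sum_i|\xi_i|$, we have $\mathbb EH\ge\mathbb E|\xi|>0$. Put $b=50\,\mathbb EH$. We claim that
$$\mathbb P(|\xi|>b)\le e^{-s}.$$

Suppose not. Then the binomial variable $S=\#\{i:|\xi_i|>b\}$ has mean
$$m>Ne^{-s}=\max\{\ell e^{-q},1\}.$$
Thus $\mathbb ES^2\le m^2+m\le2m^2$, and by Cauchy–Schwarz,
$$m/2\le\mathbb E\big[S\,\mathbf 1_{\{S\ge m/2\}}\big]\le\sqrt{2m^2\,\mathbb P(S\ge m/2)}.$$
So $S\ge m/2$ with probability at least $1/8$. On that event,
$$H\ge b\,\min\{S/\ell,1\}^{1/q}\ge b\,(e^{-q}/2)^{1/q}\ge\frac b{2e}.$$
Hence $\mathbb EH\ge b/(16e)>b/50$, a contradiction. This proves the claim.

Now apply Lemma 2 with $B=b$ and $\tau=s\ge\log2$. Since $p\le2s$ and $\mathbb E|\xi|\le\mathbb EH$, it gives $\|\xi\|_p\lesssim\mathbb EH$. ∎

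## 4. Averaging over directions

Let $G$ be a standard Gaussian vector in $\mathbb R^n$, independent of $X$. Let $g$ be a standard Gaussian variable and $\gamma_p=\|g\|_p$. Recall that
$$\gamma_p\approx\sqrt p,\qquad\mathbb E|G|\approx\sqrt n,\qquad\mathbb P(|g|>t)\le e^{-t^2/2}\quad(t\ge0).$$
We use Gaussian concentration in the following form: for every $L$-Lipschitz $F:\mathbb R^n\to\mathbb R$ and $p\ge1$,
$$\|F(G)-\mathbb EF(G)\|_p\le\tfrac\pi2L\gamma_p.\tag{3}$$

For completeness, here is the proof of Maurey and Pisier [12]. By mollification, assume $F$ is smooth. Let $G'$ be an independent copy of $G$, and put $G_\varphi=G\sin\varphi+G'\cos\varphi$. Then
$$F(G)-F(G')=\int_0^{\pi/2}\langle\nabla F(G_\varphi),\dot G_\varphi\rangle\,d\varphi.$$
The derivative $\dot G_\varphi$ is a standard Gaussian vector independent of $G_\varphi$, so the integrand has $L_p$-norm at most $L\gamma_p$. The inequalities of Minkowski and Jensen give (3).

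The next statement is due to Paouris [10]. Step 2 is the new part of the proof.

**Proposition 4.** *If $1\le p\le\sqrt n$, then $\int_{S^{n-1}}F_p\,d\sigma\approx\sqrt p$.*

*Proof.* Put
$$W_p=\mathbb EF_p(G),\qquad I_p=(\mathbb E|X|^p)^{1/p}.$$
By homogeneity, $W_p=\mathbb E|G|\int F_p\,d\sigma$. So we must show that $W_p\approx\sqrt{pn}$. Inequalities (4)–(6) below hold for every $p\ge1$.

*Step 1: concentration.* By Fubini's theorem,
$$\|F_p(G)\|_p=\|\langle X,G\rangle\|_p=\gamma_pI_p.$$
By (2), these quantities are finite and the norm $F_p$ is $80p$-Lipschitz. Hence (3) gives
$$|W_p-\gamma_pI_p|\le130\,p\,\gamma_p.\tag{4}$$

*Step 2: the threshold $t|X|$.* We claim that
$$W_p\le tI_p+\frac{220\,p\sqrt n}{t}\qquad\text{for every }t>0.\tag{5}$$
By (2), $W_p\le80p\sqrt n$, so we may assume $t\ge2$. Let
$$\rho(y)=\mathbb P\big(|\langle X,y\rangle|>t|X|\big),\qquad A=\{y:\rho(y)\le e^{-t^2/4}\}.$$
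Conditioning on $X$ shows that $\mathbb E\rho(G)\le\mathbb P(|g|>t)\le e^{-t^2/2}$. By Markov's inequality, $\mathbb P(G\notin A)\le e^{-t^2/4}$. Therefore (2) and Cauchy–Schwarz give
$$\mathbb E\big[F_p(G)\mathbf 1_{\{G\notin A\}}\big]\le80p\sqrt n\,e^{-t^2/8}\le\frac{100\,p\sqrt n}t.$$

For $y\in A$, Lemma 2 with $B=t|X|$ and $\tau=t^2/4$ gives
$$F_p(y)\le tI_p+\frac{80p}{t^2}\big(|y|+t\sqrt n\big).$$
Since $\mathbb E|G|\le\sqrt n$ and $t\ge2$, it follows that
$$\mathbb E\big[F_p(G)\mathbf 1_{\{G\in A\}}\big]\le tI_p+\frac{120\,p\sqrt n}t.$$
Adding the two estimates proves (5).

*Step 3: the upper bound.* Take $t=\gamma_p/2$ in (5) and use (4):
$$W_p\le\frac12W_p+65\,p\,\gamma_p+\frac{440\,p\sqrt n}{\gamma_p}.$$
Hence
$$W_p\lesssim\sqrt p\,(\sqrt n+p).\tag{6}$$
For $p\le\sqrt n$, this is the required upper bound.

*Step 4: the lower bound.* If $2\le r\le\sqrt n/260$, then $I_r\ge I_2=\sqrt n$, and (4) gives $W_r\ge\gamma_r\sqrt n/2$. For $520\le p\le\sqrt n$, take $r=p/260$ to get $W_p\ge W_r\gtrsim\sqrt{pn}$. For $p<520$, (2) gives $W_p\ge\mathbb E|G|/160\gtrsim\sqrt{pn}$. ∎

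**Proof of Theorem 1.** Put $p=\max\{s,1\}$, so that $p\le\sqrt n$ and $s\le p\le2s$. By Fubini's theorem and Propositions 3 and 4,
$$\mathbb E\,w(K)=\int_{S^{n-1}}\mathbb E\,h_K\,d\sigma\approx\int_{S^{n-1}}F_p\,d\sigma\approx\sqrt p\approx\sqrt s.$$
The second equivalence in the theorem holds because $\max\{u,v\}\le u+v\le2\max\{u,v\}$ for $u,v\ge0$. ∎

## 5. Consequences

**Paouris' inequality.** By (4) and (6), $I_p\lesssim\sqrt n+p$ for all $p\ge1$. Markov's inequality with $p=u\sqrt n$ then gives the inequality of [10], with an absolute constant $C$:
$$\mathbb P(|X|\ge Cu\sqrt n)\le e^{-u\sqrt n}\qquad(u\ge1).$$

**Gaussian samples.** If $X$ is standard Gaussian, then $F_p=\gamma_p$ on the sphere. Proposition 3 alone gives $\mathbb E\,h_K(\theta)\approx\sqrt s$ for every $N\ge2$ and every unit vector $\theta$. This recovers the Gaussian result of [3].

**Cone measures.** Let $D$ be a convex body with the origin in its interior and gauge $\|\cdot\|_D$. Let $Y$ be uniform on $D$. The *cone measure* of $D$ is the law of $Y/\|Y\|_D$. The following contains the second theorem of [3].

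**Corollary 5.** *Suppose that $Y/\kappa$ is isotropic for some $\kappa>0$. Let $K=K_{N,\ell,q}$ be generated by $N\ge2$ independent points distributed according to the cone measure of $D$. If $s\le\sqrt n$, then*
$$\mathbb E\,w(K)\approx\kappa\sqrt s.$$
*For the unit ball of $\ell_r^n$, $1\le r<\infty$, this applies with $\kappa\approx n^{-1/r}$.*

*Proof.* Take independent copies $Y_i$ of $Y$, and write $Y_i=R_iZ_i$ with $R_i=\|Y_i\|_D\le1$. By polar integration, $R_i$ is independent of $Z_i$ and $\mathbb ER_i=n/(n+1)\ge1/2$.

Let $K$ and $K'$ be generated by the $Z_i$ and the $Y_i$ respectively. Given the $Z_i$, the quantity $w(K')$ is a seminorm of $(R_1,\dots,R_N)$. It is nondecreasing in each $R_i\ge0$ and equals $w(K)$ at $(1,\dots,1)$. Jensen's inequality and monotonicity give
$$\tfrac12\,\mathbb E\,w(K)\le\mathbb E\,w(K')\le\mathbb E\,w(K).$$
The vector $Y$ is log-concave by the Brunn–Minkowski inequality, so Theorem 1 gives $\mathbb E\,w(K')\approx\kappa\sqrt s$.

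For the unit ball of $\ell_r^n$, symmetry shows that a multiple of $Y$ is isotropic. Each coordinate of $Y$ has density proportional to $(1-|u|^r)^{(n-1)/r}$ on $[-1,1]$. The beta integral gives
$$\kappa^2=\frac{\Gamma(1+3/r)}{3\,\Gamma(1+1/r)}\cdot\frac{\Gamma(1+n/r)}{\Gamma(1+(n+2)/r)}\approx(1+n/r)^{-2/r}\approx n^{-2/r}.$$
Here we used $\Gamma(x+\alpha)\approx x^\alpha\Gamma(x)$ for $x\ge1$ and $0\le\alpha\le2$, together with $n/r\le1+n/r\le2n$ and $r^{1/r}\approx1$. ∎
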